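\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\y}{\mathfrak{y}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A Short Proof of the Classification of\\ Non-Rigid Parabolic Geometries of Monge Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anderson, Nie and Nurowski which lists the non-rigid parabolic geometries of Monge type. A single bracket computation turns the Monge condition into a statement about roots. Non-rigidity is then decided by comparing the depth of the grading with a bound coming from Kostant's theorem. In rank at least 4 both numbers are governed by one node of the Dynkin diagram, and two cases cover all simple Lie algebras. In lower rank every geometry of Monge type is non-rigid.
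\end{abstract}

\section{Introduction}

Since the notes of Cartan \cite{Cartan1893} and Engel \cite{Engel} of 1893, the exceptional Lie algebra $\g_2$ has been known as the symmetry algebra of a geometric structure in five variables. That structure can be written as the under-determined equation $z'=(y'')^2$, and Cartan \cite{Cartan1910} showed that it is the flat member of a class of distributions with non-trivial local invariants. In search of analogous equations for the other simple Lie algebras, Anderson, Nie and Nurowski \cite{ANN} introduced the parabolic geometries of Monge type. Their main theorem determines which of these can carry curvature. Our purpose is to give a simpler proof of that theorem.

We begin with the definitions; see \cite{CS,Yamaguchi} for background. Let $\g$ be a split real, or complex, simple Lie algebra of rank $\ell$. Let $\Delta$ be its root system, $\Pi=\{\alpha_1,\dots,\alpha_\ell\}$ the simple roots, numbered as in \cite{Bourbaki}, and $\theta$ the highest root. A non-empty subset $\Sigma\subset\Pi$ defines a linear function $\hgt$, the \emph{height}, which is $1$ on $\Sigma$ and $0$ on $\Pi\setminus\Sigma$. Sorting the root spaces by height gives a grading
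\[
\g=\g_{-k}\oplus\dots\oplus\g_0\oplus\dots\oplus\g_k,\qquad k=\hgt\theta ,
\]
whose negative part $\g_-$ is generated by $\g_{-1}$. The cohomology $H^2(\g_-,\g)$ inherits a grading by homogeneity weight. The parabolic geometry $(\g,\Sigma)$ is \emph{non-rigid} if this cohomology is non-zero in some positive weight.

\begin{Definition}[\cite{ANN}]
The geometry $(\g,\Sigma)$ is of \emph{Monge type} if there is a hyperplane $\y\neq0$ in $\g_{-1}$ with $[\y,\y]=0$ and $\dim\y=\dim\g_{-2}$.
\end{Definition}

The \emph{star} of a simple root $\zeta$ is the set consisting of $\zeta$ and all its neighbors in the Dynkin diagram. Following \cite{ANN}, we call $\zeta$ the \emph{leader} of its star. When there is only one root length, all roots count as long. We prove the classification in the following form.

\begin{ThmA}
{\bf [i]} For $\ell\ge3$, the geometry $(\g,\Sigma)$ is of Monge type if and only if $\Sigma$ is a star and contains a long root.

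\noindent{\bf [ii]} For $\ell\le3$, every geometry of Monge type is non-rigid.

\noindent{\bf [iii]} For $\ell\ge4$, a geometry of Monge type is non-rigid if and only if its leader has coefficient $1$ in $\theta$, and $\Sigma$ contains a short root or a root not orthogonal to $\theta$.
\end{ThmA}

The main theorem of \cite{ANN} can be read off from this. We keep its letter and its labels, and write $B_3\{2,3\}$ for type $B_3$ with $\Sigma=\{\alpha_2,\alpha_3\}$, and so on. As usual, $C_2$ and $D_3$ are listed as $B_2$ and $A_3$.

\begin{ThmB}[Anderson--Nie--Nurowski]
Up to automorphisms of the Dynkin diagram, $(\g,\Sigma)$ is non-rigid and of Monge type exactly in the following cases.
\[
\begin{array}{llll}
{\bf Ia}: & A_\ell\{1,2,3\},\ \ell\ge3 \qquad & {\bf Ib}: & A_\ell\{1,2\},\ \ell\ge2\\[2pt]
{\bf IIa}: & C_\ell\{\ell-1,\ell\},\ \ell\ge3 \qquad & {\bf IIb}: & C_3\{1,2,3\}\\[2pt]
{\bf IIIa}: & B_\ell\{1,2\},\ \ell\ge2 & {\bf IIIb}: & B_2\{2\}\\[2pt]
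{\bf IIIc}: & B_3\{2,3\} & {\bf IIId}: & B_3\{1,2,3\}\\[2pt]
{\bf IVa}: & D_\ell\{1,2\},\ \ell\ge4 & & \\[2pt]
{\bf Va}: & G_2\{1\} & {\bf Vb}: & G_2\{1,2\}
\end{array}
\]
\end{ThmB}

We make three remarks on earlier work. First, \cite{ANN} describes two routes to Theorem B. Both start from a description of the Monge gradings, obtained there from the $\g_0$-module structure of $\g_{-1}$ and the classification of $|1|$-gradings. One route then searches Yamaguchi's list of all non-rigid geometries \cite{Yamaguchi}. The other treats types $A$, $C$, $B$ and $D$, and the exceptional types in four propositions, using Hasse diagrams and five tables of weights. Here Lemma \ref{lem:roots} replaces the module theory, and the two cases of Proposition \ref{prop:high} replace the type-by-type analysis in rank at least 4. We assume only Kostant's theorem, elementary properties of roots, and the table of highest roots.

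Secondly, several ingredients are borrowed. Part {\bf [i]} of Theorem A is due to Anderson, Nie and Nurowski \cite[\S2]{ANN}, and our uses of the Jacobi identity and of connected supports in proving it are adapted from theirs. So is the guiding idea that the Monge condition tends to make $k$ too large for curvature to exist. The inequality of Lemma \ref{lem:kostant} is Yamaguchi's \cite[\S5.3]{Yamaguchi}, in the form used in \cite[\S3]{ANN}. All of these statements are proved below. What we add is Lemma \ref{lem:roots}, a direct proof of the long root condition, and the uniform criterion {\bf [iii]} with its proof.

Thirdly, the gradings in question have since appeared in the study of cone structures. Hwang and Neusser \cite{HN} examine the harmonic curvature of those whose leader is long, and Makhmali and Sagerschnig \cite{MS} characterize the quasi-contact members of the list in Theorem B. We do not use these results.

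Section 2 determines the gradings of Monge type. Section 3 decides which of them are non-rigid and completes the proofs of both theorems.

\section{Gradings of Monge Type}

We write $\langle\mu,\nu\rangle=2(\mu,\nu)/(\nu,\nu)$ and use the following standard facts \cite[Ch.~VI]{Bourbaki}. The Dynkin diagram is a tree with at most one multiple bond. Every root has connected support, and the sum of the nodes of a connected subdiagram is a root. Adjacent simple roots satisfy $2(\alpha,\beta)=-\max\{\|\alpha\|^2,\|\beta\|^2\}$.

Let $\Delta_1$ be the set of roots of height $1$. For each root $\mu$, let $e_\mu$ span the root space of $-\mu$. The $e_\mu$ with $\mu\in\Delta_1$ form a basis of $\g_{-1}$, and for $\mu+\nu\neq0$ the bracket $[e_\mu,e_\nu]$ is non-zero exactly when $\mu+\nu$ is a root.

\begin{Lemma}\label{lem:roots}
The geometry $(\g,\Sigma)$ is of Monge type if and only if $\Delta_1$ has at least two elements and contains a root $\zeta$ such that, for distinct $\mu,\nu\in\Delta_1$,
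\begin{equation}\label{eq:star}
\mu+\nu\in\Delta\quad\Longleftrightarrow\quad\zeta\in\{\mu,\nu\}.
\end{equation}
\end{Lemma}

\begin{proof}
Given $\y$, choose any $\zeta\in\Delta_1$ with $e_\zeta\notin\y$. For every other $\mu\in\Delta_1$ there is a scalar $c_\mu$ with $e_\mu+c_\mu e_\zeta\in\y$. Hence, for distinct $\mu,\nu\in\Delta_1\setminus\{\zeta\}$,
\[
[e_\mu,e_\nu]+c_\mu[e_\zeta,e_\nu]+c_\nu[e_\mu,e_\zeta]=0 .
\]
The three terms have different weights, so $[e_\mu,e_\nu]=0$. Thus $\g_{-2}=[\g_{-1},\g_{-1}]$ is spanned by the vectors $[e_\zeta,e_\mu]$ with $\mu\neq\zeta$. There are $\dim\y=\dim\g_{-2}$ of them, so none is zero. This proves \eqref{eq:star}.

Conversely, if \eqref{eq:star} holds, the $e_\mu$ with $\mu\ne\zeta$ span an abelian hyperplane of $\g_{-1}$, and the $[e_\zeta,e_\mu]$ form a basis of $\g_{-2}$.
\end{proof}

There is no geometry of Monge type in rank 1. In rank 2, the pair $(\dim\g_{-1},\dim\g_{-2})$ equals $(2,1)$ for
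\begin{equation}\label{eq:rank2}
A_2\{1,2\},\quad B_2\{2\},\quad B_2\{1,2\},\quad G_2\{1\},\quad G_2\{1,2\},
\end{equation}
and then any line serves as $\y$. In the remaining cases $\Sigma$ is a single long root, and the pair is $(2,0)$, $(3,0)$ or $(4,1)$. So \eqref{eq:rank2} is the complete list in rank 2.

\begin{proof}[Proof of Theorem A {\bf [i]}]
Suppose that $(\g,\Sigma)$ is of Monge type, with $\zeta$ as in Lemma \ref{lem:roots}. For each simple root, sum the nodes of a shortest path from it to $\Sigma$. This gives $\ell\ge3$ distinct elements of $\Delta_1$.

We claim that $\zeta-\gamma$ is not a root for any root $\gamma$ of height $0$. Otherwise put $\mu=\zeta-\gamma$, choose $\nu\in\Delta_1\setminus\{\zeta,\mu\}$, and consider
\[
[[e_\gamma,e_\mu],e_\nu]=[e_\gamma,[e_\mu,e_\nu]]-[e_\mu,[e_\gamma,e_\nu]].
\]
The left side is a non-zero multiple of $[e_\zeta,e_\nu]\neq0$. Both terms on the right vanish by \eqref{eq:star}, since none of $\mu$, $\nu$, $\gamma+\nu$ equals $\zeta$. This proves the claim.

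A non-simple root of height $1$ is a sum of two positive roots, of heights $1$ and $0$. So the claim shows that $\zeta$ is simple. It also shows that every neighbor $\alpha$ of $\zeta$ lies in $\Sigma$, as otherwise we could take $\gamma=-\alpha$. By \eqref{eq:star}, every root in $\Sigma\setminus\{\zeta\}$ is a neighbor of $\zeta$. Hence $\Sigma$ is the star of $\zeta$.

If all roots of $\Sigma$ were short, take a shortest path $\zeta,\gamma_1,\dots,\gamma_n,\lambda$ to a long simple root. Then $n\geq1$, the root $\mu=\gamma_1+\dots+\gamma_n$ is short, and $\langle\lambda,\mu\rangle=-2$. So $\mu$ and $\lambda+\mu$ are elements of $\Delta_1\setminus\{\zeta\}$ whose sum is a root, contrary to \eqref{eq:star}.

Conversely, let $\Sigma$ be the star of $\zeta$ and contain a long root. We verify \eqref{eq:star}. Since supports are connected, each $\mu\in\Delta_1\setminus\{\zeta\}$ is supported in one component $C$ of $\Pi\setminus\{\zeta\}$. This component contains exactly one neighbor $\alpha$ of $\zeta$, and $\alpha$ has coefficient $1$ in $\mu$. Thus $(\mu,\zeta)=(\alpha,\zeta)<0$, and $\mu+\zeta$ is a root.

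Now suppose that $\mu+\nu$ is a root for some $\nu\in\Delta_1\setminus\{\zeta\}$. Then $\nu$ is also supported in $C$, so
\[
(\mu+\nu,\zeta)=2(\alpha,\zeta)=-\max\{\|\alpha\|^2,\|\zeta\|^2\}.
\]
By the strict Cauchy--Schwarz inequality, $\mu+\nu$ is longer than both $\alpha$ and $\zeta$. So $\alpha$ and $\zeta$ are short, and the multiple bond lies inside $C$. All simple roots outside $C$ are then short as well. Hence $\Sigma$ contains no long root, a contradiction.
\end{proof}

\section{Non-Rigid Gradings of Monge Type}

We use Kostant's theorem in the following form (\cite[Theorem 5.14]{Kostant}; see also \cite[\S3.3]{CS}). For $w$ in the Weyl group put $\Phi_w=\Delta^+\cap w(-\Delta^+)$, where $\Delta^+$ is the set of positive roots. \emph{The $\g_0$-module $H^2(\g_-,\g)$ is a direct sum of irreducible modules, one for each $w$ of length $2$ such that both roots in $\Phi_w$ have positive height. The summand for $w$ has lowest weight $-w\theta+\sum_{\gamma\in\Phi_w}\gamma$.} The theorem is stated over $\mathbb C$, and applies to split real forms because cohomology commutes with complexification.

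Write $\theta=\sum_{\alpha\in\Pi}m_\alpha\alpha$ and $r_\alpha=\langle\theta,\alpha\rangle$, so that $k=\sum_{\alpha\in\Sigma}m_\alpha$. Let $s_\alpha$ be the reflection in $\alpha$. Call an ordered pair $(\alpha,\beta)$ of distinct simple roots \emph{admissible} if $\alpha\in\Sigma$ and the number
\[
h=\hgt(s_\alpha\beta)=\hgt\beta-\langle\beta,\alpha\rangle
\]
is positive. For such a pair put
\[
F=r_\alpha+(r_\beta+1)\,h .
\]

\begin{Lemma}\label{lem:kostant}
The geometry $(\g,\Sigma)$ is non-rigid if and only if $F\ge k$ for some admissible pair.
\end{Lemma}

\begin{proof}
The elements of length $2$ are the products $w=s_\alpha s_\beta$ with $\alpha\neq\beta$ simple, and $\Phi_w=\{\alpha,s_\alpha\beta\}$. So $w$ contributes exactly when $(\alpha,\beta)$ is admissible. Since $w\theta=\theta-r_\alpha\alpha-r_\beta s_\alpha\beta$, the lowest weight of the summand is
\[
(r_\alpha+1)\alpha+(r_\beta+1)s_\alpha\beta-\theta ,
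\]
which has height $F+1-k$. The grading element is central in $\g_0$, so this is the homogeneity weight of the whole summand.
\end{proof}

The numbers $r_\alpha$ are the coefficients of $\theta$ in the fundamental weights $\omega_i$. We record them from \cite[Plates I--IX]{Bourbaki}, along with the indices of the simple roots with $m_\alpha=1$. The one exception is $B_2$, where $\theta=2\omega_2$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccc}
 & A_\ell & B_\ell & C_\ell & D_\ell & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
\theta & \omega_1+\omega_\ell & \omega_2 & 2\omega_1 & \omega_2 & \omega_2 & \omega_1 & \omega_8 & \omega_1 & \omega_2\\
m_\alpha=1 & \text{all} & 1 & \ell & 1,\ell-1,\ell & 1,6 & 7 & - & - & -
\end{array}
\end{equation}

\begin{Proposition}\label{prop:low}
The geometries of Monge type with $\ell\le3$ are the twelve entries of Theorem B with $\ell\le 3$, and all are non-rigid.
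\end{Proposition}

\begin{proof}
For $\ell=2$ the list is \eqref{eq:rank2}. For $\ell=3$ the stars are $\{1,2\}$, $\{1,2,3\}$ and $\{2,3\}$. We discard $C_3\{1,2\}$, which has no long root, and $A_3\{2,3\}$, which is equivalent to $A_3\{1,2\}$. The seven that remain are those in Theorem B.

The coefficients of $\theta$ are all $1$ in type $A$, and are $(1,2)$, $(3,2)$, $(1,2,2)$, $(2,2,1)$ for $B_2$, $G_2$, $B_3$, $C_3$. In particular $k\le5$. For $G_2\{1\}$, $G_2\{1,2\}$, $B_3\{2,3\}$ and $B_3\{1,2,3\}$, let $\alpha$ be the short simple root and $\beta=\alpha_2$. Then $r_\beta=1$ and $h\ge3$, so $F\ge6>k$. In the other eight cases the pair $(\alpha,\beta)=(\alpha_2,\alpha_1)$ gives $F\ge k$:
\[
\begin{array}{c|cccc}
 & A_2\{1,2\} & B_2\{2\} & B_2\{1,2\} & A_3\{1,2\}\\
(F,k) & (5,2) & (4,2) & (5,3) & (4,2)\\ \hline
 & A_3\{1,2,3\} & B_3\{1,2\} & C_3\{2,3\} & C_3\{1,2,3\}\\
(F,k) & (4,3) & (3,3) & (3,3) & (6,5)
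\end{array}
\]
Now apply Lemma \ref{lem:kostant}.
\end{proof}

Let $T=\{\alpha\in\Pi : r_\alpha>0\}$ be the set of simple roots not orthogonal to $\theta$. For $\ell\ge4$, table \eqref{eq:table} shows the following.
\begin{itemize}
\item[(a)] No two roots of $T$ are adjacent, and none lies on a multiple bond.
\item[(b)] Outside type $C$, every $\alpha\in T$ is long and has $r_\alpha=1$.
\item[(c)] Every simple root with $m_\alpha=1$ is long.
\end{itemize}

\begin{Proposition}\label{prop:high}
Let $\ell\ge4$ and let $(\g,\Sigma)$ be of Monge type with leader $\zeta$. It is non-rigid if and only if $m_\zeta=1$ and $\Sigma$ meets $T$ or contains a short root.
\end{Proposition}

\begin{proof}
Since $\Sigma$ is the star of $\zeta$,
\[
r_\zeta=2m_\zeta+\sum_{\alpha\in\Sigma\setminus\{\zeta\}}m_\alpha\langle\alpha,\zeta\rangle,
\qquad
k=m_\zeta+\sum_{\alpha\in\Sigma\setminus\{\zeta\}}m_\alpha .
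\]
Each $\langle\alpha,\zeta\rangle$ here is $-1$ or $-2$, and is $-1$ if $\zeta$ is long. Therefore
\begin{equation}\label{eq:depth}
k\ge2m_\zeta-\tfrac12r_\zeta,\qquad\text{and}\qquad k=3m_\zeta-r_\zeta\ \text{ if $\zeta$ is long.}
\end{equation}
By Lemma \ref{lem:kostant}, we must compare $k$ with the maximum $M$ of $F$ over admissible pairs $(\alpha,\beta)$. Note that $h\le3$, with equality exactly when $\alpha,\beta\in\Sigma$ are the short and the long end of a double bond. If $\beta\in T$, then $h\le\hgt\beta+1$ by (a).

\smallskip\noindent
{\bf Case 1: $\Sigma$ meets $T$.} The type is not $C$, since a star cannot contain both $\alpha_1$ and the only long simple root $\alpha_\ell$. Thus (b) applies.

We show that $M=4$. If $\beta\notin T$, then $F=r_\alpha+h\le4$. If $\beta\in T$ is adjacent to $\alpha$, then $r_\alpha=0$ by (a), and $F=2h\le4$. If $\beta\in T$ is not adjacent to $\alpha$, then $h=1$ and $F\le3$. The value $4$ is attained by taking $\beta\in\Sigma\cap T$ and a neighbor $\alpha\in\Sigma$ of $\beta$.

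The leader lies in $T$ or is joined to $T$ by a simple bond, so it is long, and $r_\zeta\le1$. By \eqref{eq:depth}, $k\le3$ if $m_\zeta=1$, and $k\ge5$ otherwise. Hence $M\ge k$ exactly when $m_\zeta=1$.

\smallskip\noindent
{\bf Case 2: $\Sigma$ does not meet $T$.} Now $r_\alpha=r_\zeta=0$. If $\beta\notin T$, then $F=h$. If $\beta\in T$, then $h=1$ and $F=r_\beta+1$, which is $3$ in type $C$ and $2$ otherwise.

The set $\Sigma$ is connected and contains a long root. So it contains both ends of a double bond exactly when it contains a short root, as it always does in type $C$. It follows that $M=3$ if $\Sigma$ contains a short root, and $M\le2$ if it does not.

By (c) and \eqref{eq:depth}, $k=3$ if $m_\zeta=1$, and $k\ge4$ otherwise. Hence $M\ge k$ exactly when $m_\zeta=1$ and $\Sigma$ contains a short root.
\end{proof}

Propositions \ref{prop:low} and \ref{prop:high} are parts {\bf [ii]} and {\bf [iii]} of Theorem A, which is now proved.

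\begin{proof}[Proof of Theorem B]
Proposition \ref{prop:low} covers $\ell\le3$. For $\ell\ge4$, the possible leaders are those in the last row of \eqref{eq:table}. They are long, so their stars are of Monge type. By Proposition \ref{prop:high}, we keep the stars which meet $T$ or contain a short root.

In $A_\ell$ this leaves the leaders $\alpha_1,\alpha_2$ and their mirror images, which give {\bf Ib} and {\bf Ia}. In $B_\ell$ and $D_\ell$ the star of $\alpha_1$ contains $\alpha_2\in T$, which gives {\bf IIIa} and {\bf IVa}. The stars of $\alpha_{\ell-1}$ and $\alpha_\ell$ in $D_\ell$ meet $T$ only when $\ell=4$, and are then equivalent to {\bf IVa} by triality. In $C_\ell$ the star of $\alpha_\ell$ contains a short root, which gives {\bf IIa}. Finally, $E_6\{1,3\}$, $E_6\{5,6\}$ and $E_7\{6,7\}$ miss $T$ and have no short root, while $E_8$ and $F_4$ have no possible leader.
\end{proof}

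\end{document}
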